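\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title[Negative Traces of Words in Positive Definite Letters]
{Negative Traces of Words in Two Positive Definite Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Hillar and Johnson that a word in two real positive
definite letters can have negative trace is given a short proof, free of
machine computation. One diagonal scaling of 3-by-3 matrices is shown to
account both for their first example and for their theorems on infinite
classes of such words. Their conjecture that negative trace is possible
for every word other than a product of two palindromes, recently
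established by Garbe and Wei through graph theory, is then proved in half
a page by means of Kronecker powers.
\end{abstract}

\maketitle

\section{Introduction}
By a \textit{word} we mean a finite string of the letters $A$ and $B$,
such as $ABAABB=ABA^2B^2$, and by its \textit{length} the number of
letters in the string. When positive definite matrices of a common size
are substituted for the letters, a word $W$ becomes a matrix product
$W(A,B)$. Our positive definite matrices are real symmetric unless we
call them Hermitian.

Lieb asked the following two questions, and Pierce also asked the second
(see \cite{HJ}).

\textit{Question} 1. Must a word in two positive definite letters have
positive trace?

\textit{Question} 2. Must all of its eigenvalues be positive?

Lieb's interest came from a conjecture of Bessis, Moussa, and Villani
\cite{BMV}, since proved by Stahl \cite{S}. The main theorem of Hillar
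and Johnson \cite{HJ} is that both answers are negative, even for real
3-by-3 matrices: $ABA^2B^2$ can have negative trace, as can each of the
words
$$
ABA^pB^q\quad(p,q\geq2)\qquad\mbox{and}\qquad
(AB)^k(BA)^j\quad(j,k\geq 1,\ j\neq k).
$$
Their first example was found by computer, with the help of Fallat. The
first class was handled by a double induction on recurrences, starting
from nine computed traces, and the second by formulas for the powers of
a triangular matrix, a discriminant, and Descartes's rule of signs.
Armstrong and Hillar \cite{AH} obtained further classes by solving word
equations. In 2026, Garbe and Wei \cite{GW} determined all words that can
have negative trace, confirming a conjecture made in \cite{HJ}. Their
proof, which covers more general matrix products as well, glues
asymmetric graphs along a cycle and appeals to the theory of positive
graphs \cite{ACHLL}.

We give two short and independent arguments. The first
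(Theorem~\ref{thm:three} and Corollary~\ref{cor:classes}) proves the
theorem of Hillar and Johnson, with 3-by-3 matrices and for all of these
words at once. The second (Theorem~\ref{thm:all}) proves their
conjecture, with larger matrices. Neither uses more than basic linear
algebra.

We begin with the words for which nothing can go wrong. Write $W^*$ for
$W$ read backwards. As in \cite{HJ}, $W$ is \textit{symmetric} if
$W=W^*$, and \textit{nearly symmetric} if it is a product of two symmetric
words, one of which may be empty. The following is known \cite{HJ}.

\begin{lem}\label{lem:good}
If $W$ is nearly symmetric and $A$, $B$ are positive definite, then the
eigenvalues of $W(A,B)$ are positive.
\end{lem}

\begin{proof}
A symmetric word evaluates to $ZCZ^\T$, with $Z$ invertible and $C$ one
of $I$, $A$, $B$, so it is positive definite. A product $XY$ of positive
definite matrices is similar to the positive definite matrix
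$X^{1/2}YX^{1/2}$.
\end{proof}

No word has negative trace in 2-by-2 letters \cite[Fact 1.6]{HJ}, so we
turn to the 3-by-3 case. For a positive definite $K$ and $t>0$, consider
the positive definite letters
\begin{equation}\label{eq:letters}
A=R^2,\quad B=SKS,\quad\mbox{in which}\quad
R=\diag(1,t,t^2),\quad S=\diag(t^2,t,1).
\end{equation}
With $e_1,e_2,\ldots$ the standard basis vectors, all that we need to
know about $R$ and $S$ is that
\begin{equation}\label{eq:RS}
RS=SR=t^2I,\qquad\mbox{while}\quad R^2\to e_1e_1^\T\quad\mbox{and}\quad
S^2\to e_3e_3^\T\quad\mbox{as }t\to0.
\end{equation}
For the word $ABA^2B^2$, this gives
\begin{equation}\label{eq:first}
t^{-8}\Tr[ABA^2B^2]=\Tr[KR^2KS^2K]\ \longrightarrow\ K_{13}\,(K^2)_{13}.
\end{equation}
The matrix
\begin{equation}\label{eq:K}
K=\left[\begin{array}{@{}rrr@{}}
4&3&-1\\
3&7&3\\
-1&3&4\end{array}\right]
\end{equation}
has leading principal minors $4$, $19$, $15$, and it has $K_{13}=-1$ and
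$(K^2)_{13}=1$. The trace is therefore negative for small $t$, and both
questions are answered.

The same limit can be taken in any word. Write $W$ around a circle, and
cut the circle wherever two neighboring letters are equal. The resulting
arcs, in each of which the letters alternate, will be called the
\textit{pieces} of $W$. (If there is no cut, there are no pieces.) For
example, the pieces of $ABA^2B^2$ are $BABA$ and $AB$; they correspond to
the two factors in (\ref{eq:first}).

\begin{thm}\label{thm:three}
Suppose that, for some $m\geq1$, the word $W$ has an odd number of pieces
of length $2m$. Then $\Tr W(A,B)<0$ for some real $3$-by-$3$ positive
definite $A$ and $B$.
\end{thm}

\begin{proof}
Substitute $A=RIR$ and $B=SKS$, as in (\ref{eq:letters}). Around the
circle, the middle factors $I$ or $K$ of two neighboring letters are
separated by $R^2$ if both letters are $A$, by $S^2$ if both are $B$, and
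by $t^2I$ if the letters differ. Let $c$ be the number of places at which
they differ. By (\ref{eq:RS}), the matrix at each cut tends to
$e_1e_1^\T$ or $e_3e_3^\T$, so that
$$
\lim_{t\to0}\ t^{-2c}\Tr W(A,B)=\prod_{\mathrm{pieces}}e_a^\T K^ne_b .
$$
Here $n$ is the number of $B$'s in the piece, $a$ is $1$ or $3$ according
as the piece begins with $A$ or $B$, and $b$ is determined in the same
way by its last letter. A piece of odd length has $a=b$ and contributes a
diagonal entry of $K^n$, which is positive. A piece of length $2n$
contributes $(K^n)_{13}$.

It remains to choose $K$. Let $Q$ be an orthogonal matrix with first row
$(1,1,1)/\sqrt3$ and third row $(2,-3,1)/\sqrt{14}$, and put
$K=Q\diag(1,\lambda,\lambda^2)Q^\T$. Then
$$
\sqrt{42}\,(K^n)_{13}=2-3\lambda^n+\lambda^{2n}
=(\lambda^n-1)(\lambda^n-2).
$$
Take the least $m$ that satisfies the hypothesis, and choose $\lambda>1$
with $\lambda^m<2<\lambda^{m+1}$. No factor of the product is zero, and
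the negative ones come exactly from the pieces of lengths
$2,4,\ldots,2m$. By the choice of $m$, there is an odd number of these.
The limit is negative, and hence so is the trace for small $t$.
\end{proof}

Theorems 1.9 and 1.10 of \cite{HJ}, and the other explicit classes listed
there, can now be read off.

\begin{cor}[Hillar and Johnson]\label{cor:classes}
Let $p,q\geq2$, and let $j$ and $k$ be distinct positive integers. Each
word in the table below has negative trace for some real $3$-by-$3$
positive definite letters. In particular, $\Tr[T^k(T^\T)^j]<0$ for some
real diagonalizable $3$-by-$3$ matrix $T$ with positive eigenvalues.
\end{cor}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Word\rule{0pt}{11pt}&Its pieces of even length\\
\hline
$ABA^pB^q$\rule{0pt}{11pt}&$BABA$, $AB$\\
$(AB)^k(BA)^j$&$(AB)^k$, $(BA)^j$\\
$ABABA^pB^q$&$BABABA$, $AB$\\
$AB^2ABA^pB^q$&$BABA$, $AB$\\
$ABA^2B^2A^2B^q$&$BABA$, $AB$, $BA$, $AB$\\
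\hline
\end{tabular}
\end{center}

\begin{proof}
In each row the greatest even length occurs just once, so
Theorem~\ref{thm:three} applies. For the last assertion, use the second
row with $T=AB$, which is similar to $A^{1/2}BA^{1/2}$.
\end{proof}

We remark that, as in \cite{HJ}, a single pair of letters serves for all
of the words $ABA^pB^q$. Use (\ref{eq:letters}) and (\ref{eq:K}) with
$t<1$, and let $\mu$ be the largest eigenvalue of $Z=K^{1/2}S^2K^{1/2}$.
Then
$$
t^{-8}\mu^{2-q}\Tr[ABA^pB^q]
=\mu\Tr[K(R^2)^{p-1}K^{1/2}(Z/\mu)^{q-1}K^{1/2}].
$$
As $t\to0$, $Z$ tends to a matrix of rank one. Thus each of the symmetric
matrices $R^2$ and $Z/\mu$ has one eigenvalue equal to $1$ and two that
tend to $0$, and so it differs from its positive integer powers by
$o(1)$, uniformly in the exponent. The right side therefore tends to the
limit $-1$ of (\ref{eq:first}), uniformly for $p,q\geq2$.

We come now to the converse of Lemma~\ref{lem:good}, which is
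Conjecture 1.11 of \cite{HJ} and was first proved in \cite{GW}. The idea
is that it is enough to make the trace \textit{nonreal} with Hermitian
letters, because traces can be raised to powers.

\begin{thm}[Garbe and Wei]\label{thm:all}
If $W$ is not nearly symmetric, then $\Tr W(A,B)<0$ for some real
positive definite $A$ and $B$. Hence, for a given word, the answer to
either question is affirmative if and only if the word is nearly
symmetric.
\end{thm}

\begin{proof}
No cyclic permutation of $W=w_1\cdots w_L$ equals $W^*$. Indeed, if
$W=UV$ and $VU=W^*=V^*U^*$, then $U=U^*$ and $V=V^*$.

We first produce a nonreal trace. With subscripts taken modulo $L$,
define for each letter $x$ the $L$-by-$L$ matrices
$$
N_x=\sum_{j\,:\,w_j=x}e_je_{j+1}^\T
\qquad\mbox{and}\qquad
H_x=3I+\omega N_x+\bar\omega N_x^\T,\qquad \omega=e^{\pi i/(2L)}.
$$
Since $N_x$ has operator norm at most $1$, $H_x$ is Hermitian positive
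definite. For any word $v_1\cdots v_L$, the trace of
$N_{v_1}\cdots N_{v_L}$ counts the $j$ for which
$w_jw_{j+1}\cdots w_{j+L-1}=v_1\cdots v_L$. This count is positive for
$W$ and zero for $W^*$.

Expand $z=\Tr[H_{w_1}\cdots H_{w_L}]$ by choosing one of the three
summands from each factor. A product with $a$ factors $N_x$ and $b$
factors $N_x^\T$ is a real matrix times $\omega^{a-b}$, and it shifts
subscripts by $a-b$ modulo $L$. Its trace is therefore zero unless $a=b$,
$a=L$, or $b=L$, and it is real if $a=b$. Since $\omega^L=i$, we obtain
$$
\operatorname{Im}z=\Tr[N_{w_1}\cdots N_{w_L}]-\Tr[N_{w_L}\cdots N_{w_1}]>0 .
$$

Thus $z$ has an argument $\theta\in(0,\pi)$. If $k$ is the least integer
with $k\theta>\pi/2$, then $k\theta<3\pi/2$, and so
$\operatorname{Re}z^k<0$. The Kronecker powers $H_A^{\otimes k}$ and
$H_B^{\otimes k}$ are Hermitian positive definite, and
$$
\Tr W(H_A^{\otimes k},H_B^{\otimes k})
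=\Tr\bigl[W(H_A,H_B)^{\otimes k}\bigr]=z^k .
$$
Finally, replace each of these two letters $X+iY$ ($X$, $Y$ real) by
$$
\left[\begin{array}{@{}rr@{}}X&-Y\\ Y&X\end{array}\right].
$$
This replacement preserves products, takes Hermitian positive definite
matrices to real positive definite ones, and changes the trace into twice
its real part. The new letters give $W$ the trace
$2\operatorname{Re}z^k<0$. The last assertion follows from
Lemma~\ref{lem:good}.
\end{proof}

The proof is the same for any number of letters. It also yields
Theorem 1.8 of \cite{HJ}, that a power of a word failing Question 2 fails
it too: if no cyclic permutation of $W$ equals $W^*$, then the same is
true of $W^r$, whose cyclic permutations are the $r$th powers of those of
$W$.

The letters in Theorem~\ref{thm:all} have the large size $2L^k$, while
Theorem~\ref{thm:three} misses some words, such as $A^3BA^2B^2$, for
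which a 3-by-3 example appears in \cite{HJ}. We do not know whether
3-by-3 letters suffice for every word that is not nearly symmetric.

\section{Acknowledgment}
The scaling (\ref{eq:letters}) was suggested by the observation in
\cite{HJ} that the diagonal entries of the two letters in their examples
grow rapidly in opposite directions. Limits of rank one were used by
Hillar, Johnson, and Spitkovsky \cite{HJS} to obtain negative traces in
2-by-2 letters when negative exponents are allowed. The idea of seeking a
nonreal trace with Hermitian letters is due to Hillar and Johnson
\cite{HJ2}, who used it to obtain nonpositive eigenvalues for many words.
Distinguishing cyclic words by shift matrices, amplification by Kronecker
powers, and the real form of a complex matrix are all standard devices;
the last also appears in \cite{GW}.

\end{document}
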